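\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\go}[1]{\xrightarrow{#1}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\lp}{\mathtt{p}}
\newcommand{\ld}{\mathtt{d}}

\title{First-Order Process Operations that Respect Bisimulation\\
Have No Effective Syntax}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An operation on process graphs respects bisimulation if it maps bisimilar
arguments to bisimilar results. We answer the question, going back to van
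Benthem, whether the first-order definable operations with this property have
a syntactic characterisation. They do not: no recursively enumerable language,
and not even a $\Sigma^1_1$ language, expresses exactly these operations. One
action suffices, and so do operations whose states are tagged pairs of states
of the argument. The answer remains negative if all graphs are required to be
connected. We also show that respect for bisimulation is $\Pi^1_2$-complete.
\end{abstract}

\section{Introduction}

The operators of a process algebra can be viewed as constructions on
\emph{process graphs}, that is, rooted labelled transition systems. Choice,
sequential composition, parallel composition and priority all follow one
pattern. A state of the result is a tuple of states of the arguments, tagged
with a bounded amount of control information, and the transitions between such
tuples are definable in first-order logic. These operations also \emph{respect
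bisimulation}: bisimilar arguments give bisimilar results. It is natural to ask
for a language that generates all operations with both properties, and no others.

For formulas and for programs such languages exist. \textsc{Van Benthem} proved
that the first-order formulas invariant under bisimulation are, up to
equivalence, the modal formulas \cite{vB76}. He also proved that the
first-order operations on relations that are safe for bisimulation are those
built from atomic actions and tests by composition, union and counterdomain
\cite{vB98}. Both theorems hold over finite structures as well, by results of
\textsc{Rosen} \cite{Ro97} and of \textsc{van Benthem, ten Cate \& Yang}
\cite{BCY26}. The corresponding question for operations that build new graphs
arose in the same programme \cite{BES94,vB98}. \textsc{Hollenberg}
\cite{Ho96,Ho98} formalised first-order definable operations on process graphs
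and obtained characterisations under a uniformity condition, called
\emph{respect for sequence extension}. In structural operational semantics, the
formats of \textsc{de Simone} \cite{dS85}, \textsc{Bloom, Istrail \& Meyer}
\cite{BIM95} and \textsc{Groote \& Vaandrager} \cite{GV92} give syntactic
conditions that are sufficient for respecting bisimulation. To our knowledge,
the characterisation problem without a uniformity condition has remained open.

In this paper the problem is settled in the negative. No effectively given
language expresses precisely the first-order operations that respect
bisimulation, even if we only ask that it give the right results on finite
graphs. In modal logic a graph may have states that are unreachable from its
root, whereas in process algebra this is often excluded. We prove the result
under both conventions. We also show that the set of first-order operations
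that respect bisimulation is $\Pi^1_2$-complete. By contrast, the invariant
formulas and the safe programs are recursively enumerable, as a consequence of
van Benthem's theorems.

The proof runs as follows. From a language $D$ of finite words we build an
operation whose first transition selects an arbitrary state $y$ of the
argument. This is not a bisimulation invariant step. However, the subsequent
behaviour reveals only which words of $D$ can be observed at $y$, and it
reveals a word only if the argument is bound to contain a state that displays
just that word. If $D$ has no infinite chain of prefixes, every choice of $y$
is therefore matched in every bisimilar graph. If $D$ has uncountably many
infinite chains with different limits, there is an ultraproduct of finite
graphs that is bisimilar to a countable graph, but on which the operation has
uncountably many different first transitions. Then no first-order operation
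that respects bisimulation can agree with ours on finite graphs. Telling these
two cases apart is $\Sigma^1_1$-hard, while an effective syntax would make it
arithmetical. The main difficulty is to keep the operation from revealing
anything else about $y$ when the argument is nondeterministic, cyclic or
infinitely branching.

Some of the ingredients are known. To prove congruence by determining which
observations of an argument decide the behaviour of the result is the method of
modal decomposition, developed by \textsc{Larsen \& Xinxin} \cite{LX91} and
\textsc{Bloom, Fokkink \& van Glabbeek} \cite{BFG04}. In
Section~\ref{sec:obs} the observations are prescribed and the operation is
built to fit them. Hiding a transition by offering all its alternatives is a
form of Defender's forcing, as studied by \textsc{Jan\v{c}ar \& Srba}
\cite{JS08}, and Boolean gates for bisimilarity appear in \cite{BGS92}. An
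earlier theorem that rules out an effective syntax by recursion theory, for
database queries, is due to \textsc{Stolboushkin \& Taitslin} \cite{ST99}.

Section~\ref{sec:graphs} fixes the definitions and Section~\ref{sec:results}
states the results. Sections~\ref{sec:eq} and~\ref{sec:ultra} provide a
notation for operations and the ultraproduct argument. Sections~\ref{sec:tests}
and~\ref{sec:obs} construct operations that make prescribed observations, and
Section~\ref{sec:tilings} uses them to prove the main theorem.
Section~\ref{sec:ind} shows how an operation can evaluate inductive conditions.
This is applied to connected graphs in Section~\ref{sec:conn} and to the
complexity of respect in Section~\ref{sec:compl}. Section~\ref{sec:end} lists
the questions that remain.

\section{Process graphs and first-order operations}\label{sec:graphs}

\begin{definition}
Let $A$ be a finite nonempty set of \emph{actions}. An \emph{$A$-graph} $M$
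consists of a set of \emph{states}, a binary relation $\go{\ell}$ for each
$\ell\in A$, and a state $r$, the \emph{root}. It is \emph{connected} if every
state is reachable from $r$.

A relation between the states of two graphs is a \emph{bisimulation} if, for
each related pair, every transition of either state is matched by an equally
labelled transition of the other, with related targets. We write $s\sim s'$ if
some bisimulation relates $s$ and $s'$, and $M\sim M'$ if the roots are
bisimilar. The graphs are \emph{totally bisimilar} if, in addition, each state
of either graph is bisimilar to a state of the other.
\end{definition}

Bisimilar connected graphs are totally bisimilar. We write $\op{dead}(x)$ if
$x$ has no outgoing transitions, and $\op{only}_\ell(x)$ if it has at least one
and all are labelled $\ell$. A state $x$ \emph{spells} the empty word
$\varepsilon$ if it is dead. It spells $\ell\sigma$ if $\op{only}_\ell(x)$ and
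all successors of $x$ spell $\sigma$. A \emph{word state} is a state that spells
a finite word. The states that spell a given word form a bisimilarity class.

First-order formulas have equality, a relation symbol for each action, and a
constant for the root.

\begin{definition}
A \emph{first-order operation} $F$ from $B$-graphs to $A$-graphs consists of a
finite set of \emph{sorts}, each with an arity, a distinguished sort $k_0$, and
first-order formulas $\op{dom}_k(\bar x)$ and
$\varphi_{k,\ell,k'}(\bar x,\bar y)$ over $B$, for sorts $k,k'$ and $\ell\in A$.
Here $\op{dom}_{k_0}$ is the formula \emph{true}. The states of $F(M)$ are the
expressions $k(\bar s)$ with $M\models\op{dom}_k(\bar s)$, and its root is
$k_0(r,\ldots,r)$. There is a transition $k(\bar s)\go{\ell}k'(\bar t)$ iff
$M\models\varphi_{k,\ell,k'}(\bar s,\bar t)$. The \emph{dimension} of $F$ is
the largest arity of a sort.
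\end{definition}

First-order operations are closed under composition, and they preserve
finiteness and countability. By \L o\'s's theorem they commute with
ultraproducts. We treat unary operations only. A syntax for operations with
more arguments would yield one for unary operations, by fixing the other
arguments.

\begin{definition}
An operation $F$ \emph{respects bisimulation} if $M\sim M'$ implies
$F(M)\sim F(M')$. It \emph{respects bisimulation on connected graphs} if this
holds for connected $M$ and $M'$. Operations $F$ and $G$ \emph{agree} on a class
of graphs if $F(M)\sim G(M)$ for all $M$ in that class.
\end{definition}

\section{Languages of operations}\label{sec:results}

From now on $A$ is an arbitrary finite nonempty set of actions. The following
definition asks less of a syntactic characterisation than is customary, which
makes our negative results stronger.

\begin{definition}\label{def:syntax}
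A \emph{language of operations} is a set $\E$ of finite expressions, with an
algorithm that computes a finite $A$-graph $E(M)$ from any $E\in\E$ and finite
$A$-graph $M$. It is \emph{sound} if every $E\in\E$ agrees on finite graphs with
some first-order operation that respects bisimulation. It is \emph{complete} if
every first-order operation on $A$-graphs that respects bisimulation agrees on
finite graphs with some $E\in\E$. An \emph{effective syntax} is a recursively
enumerable language that is sound and complete. The \emph{connected versions}
of these notions refer to connected arguments throughout.
\end{definition}

For instance, a characterisation by a decidable set of first-order definitions,
in the style of the theorems in \cite{vB76,vB98}, would be an effective syntax.

A \emph{tiling system} $\T$ consists of a finite set $T$ of tiles, relations
saying which tiles fit to the right of and above which others, and a subset
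$T_0\subseteq T$. A \emph{tiling} is a map $f:\N\times\N\to T$ such that
$f(i+1,j)$ fits to the right of $f(i,j)$ and $f(i,j+1)$ fits above $f(i,j)$,
for all $i,j$. It is \emph{recurrent} if $f(0,j)\in T_0$ for infinitely many
$j$. We call $\T$ recurrent if it has a recurrent tiling. \textsc{Harel}
\cite{Ha85} proved that the set of recurrent tiling systems is
$\Sigma^1_1$-complete.

\begin{theorem}\label{thm:main}
From a tiling system $\T$ one can compute a first-order operation $F_\T$ on
$A$-graphs, of dimension two, with the following properties.
\begin{enumerate}
\item If $\T$ is not recurrent, then $F_\T$ respects bisimulation.
\item If $\T$ is recurrent, then no first-order operation that respects
bisimulation agrees with $F_\T$ on finite graphs.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:conn}
From a tiling system $\T$ one can compute a first-order operation $F^c_\T$ on
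$A$-graphs with the following properties.
\begin{enumerate}
\item If $\T$ is not recurrent, then $F^c_\T$ respects bisimulation on connected
graphs.
\item If $\T$ is recurrent, then no first-order operation that respects
bisimulation on connected graphs agrees with $F^c_\T$ on finite connected graphs.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:syntax}
The first-order operations that respect bisimulation have no effective syntax.
Indeed, every sound $\Sigma^1_1$ language misses such an operation of dimension
two. In the connected version, too, no $\Sigma^1_1$ language is sound and
complete.
\end{corollary}

\begin{proof}
Suppose $\E$ is sound and $\Sigma^1_1$, and misses no such operation of
dimension two. By Theorem~\ref{thm:main}, $\T$ is not recurrent iff there is an
$E\in\E$ with $E(M)\sim F_\T(M)$ for all finite $M$. This condition is
$\Sigma^1_1$, because bisimilarity of finite graphs is decidable. So a
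$\Pi^1_1$-complete set is $\Sigma^1_1$, which is impossible. The connected
version follows from Theorem~\ref{thm:conn} in the same way.
\end{proof}

\begin{theorem}\label{thm:compl}
The set of first-order operations on $A$-graphs that respect bisimulation is
$\Pi^1_2$-complete. So is the set of those that respect bisimulation on
connected graphs.
\end{theorem}

The three theorems are proved in Sections~\ref{sec:tilings}, \ref{sec:conn}
and~\ref{sec:compl}, respectively.

\section{Specifying operations by equations}\label{sec:eq}

The results of the operations that we construct use a single action
$\bullet\in A$. A \emph{process} is a bisimilarity class of states of
$\{\bullet\}$-graphs. A process is determined by its set of successors, and
every set of processes is the set of successors of a process. We therefore
write processes as sets; they are the non-well-founded sets of \textsc{Aczel}
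\cite{Ac88}. We put $0=\emptyset$, $1=\{0\}$, and so on, and identify letters
with numbers where needed. The pair $\pair{u,v}=\{\{u\},\{u,v\}\}$ determines
$u$ and $v$.

\begin{definition}
A \emph{specification} is a finite list of equations $X(\bar x)=s$, one for each
\emph{unknown} $X$, in which $s$ is a set term with free variables among
$\bar x$. A \emph{set term} is a finite union of comprehensions
$\{t\mid\bar y:\varphi\}$. Here the bound variables $\bar y$ range over the
states of the argument graph and $\varphi$ is a first-order formula. The
\emph{body} $t$ is a set term or a call $X'(\bar z)$, where $\bar z$ consists of
variables and $r$.
\end{definition}

The list $\bar y$ may be empty, so finite sets, pairs and first-order case
distinctions can be written as set terms. We usually leave $\bar y$ implicit.

In a given graph, a specification unfolds into one equation for each instance
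$X(\bar s)$. This system has exactly one solution in processes, by the Solution
Lemma \cite{Ac88}. The same is true after some right-hand sides have been
replaced by other right-hand sides of the system.

A specification with a distinguished unknown $X_0$ without arguments defines a
first-order operation, whose result has the process $X_0$ as its root. To see
this, introduce a sort for each unknown, and one for each set term that occurs
as a body, with its free variables as arguments. A comprehension
$\{t\mid\bar y:\varphi\}$ then gives a transition to the instance of $t$ for
each $\bar y$ that satisfies $\varphi$. The dimension is the largest number of
arguments of an unknown or free variables of a body.

Call a specification \emph{modal} if the bound variables of each comprehension
are introduced one by one, each ranging over the $\ell$-successors of $r$ or of
an earlier variable for some $\ell$, and if all further conditions are modal
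formulas about single variables or $r$. Call it \emph{globally modal} if bound
variables may also range over all states.

\begin{lemma}\label{lem:modal}
Let $M\sim M'$, and let $\bar s$ in $M$ and $\bar s'$ in $M'$ be componentwise
bisimilar. In a modal specification, $X(\bar s)=X(\bar s')$. The same holds in
a globally modal specification if $M$ and $M'$ are totally bisimilar.
\end{lemma}

\begin{proof}
Relate $k(\bar s)$ to $k(\bar s')$ for each sort $k$ and all componentwise
bisimilar tuples. A choice of bound variables on one side can be matched, one
variable at a time, by bisimilar states on the other side. These satisfy the
same modal formulas. So the relation is a bisimulation.
\end{proof}

\section{Ultraproducts and the coding of actions}\label{sec:ultra}

All ultraproducts are taken over a fixed nonprincipal ultrafilter on $\N$.

\begin{lemma}\label{lem:ultra}
Let $F$ be a first-order operation, and let $M^*$ be an ultraproduct of finite
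graphs $M_n$. Suppose that $M^*$ is bisimilar to a countable graph $M^\circ$,
and that the root of $F(M^*)$ has uncountably many pairwise non-bisimilar
successors. Then no first-order operation that respects bisimulation agrees
with $F$ on finite graphs. If the $M_n$, $M^*$ and $M^\circ$ are connected, the
connected version of this conclusion holds as well.
\end{lemma}

\begin{proof}
Suppose that $G$ is such an operation. Choose bisimulations that witness
$G(M_n)\sim F(M_n)$. Being a bisimulation is a first-order property, so their
ultraproduct witnesses $G(M^*)\sim F(M^*)$. Hence
$F(M^*)\sim G(M^*)\sim G(M^\circ)$. But $G(M^\circ)$ is countable.
\end{proof}

It is convenient to let arguments be $\Sigma$-graphs, for an alphabet
$\Sigma=\{1,\ldots,m\}$ of our choice. Two first-order operations translate
between $\Sigma$-graphs and $A$-graphs.

For a $\Sigma$-graph $N$, the $A$-graph $\op{enc}(N)$ has the states and the
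root of $N$, and one new dead state, which is a $\bullet$-successor of every
state of $N$. Each transition $s\go{\ell}t$ is replaced by a path of $\ell+1$
transitions labelled $\bullet$, through fresh intermediate states.

For an $A$-graph $M$, the $\Sigma$-graph $\op{dec}(M)$ has the states and the
root of $M$. It has a transition $s\go{\ell}t$ iff there is a $\bullet$-path of
length $\ell+1$ from $s$ to $t$ on which $s$ and $t$ have a dead
$\bullet$-successor and the intermediate states do not.

\begin{lemma}\label{lem:code}
The operation $\op{enc}$ preserves bisimilarity and connectedness. The
operation $\op{dec}$ preserves bisimilarity and total bisimilarity, and
$F\circ\op{dec}$ has the same dimension as $F$. The graph
$N^+=\op{dec}(\op{enc}(N))$ is $N$ together with some isolated states.
\end{lemma}

\begin{proof}
A bisimulation between $\Sigma$-graphs extends to their encodings by relating
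the new dead states, and corresponding intermediate states of matching
transitions. Each new state is reachable from an old one. A bisimulation
between $A$-graphs is also a bisimulation between their decodings, since it
matches paths and preserves modal formulas. The operation $F\circ\op{dec}$ is
obtained by substitution in the formulas of $F$. Finally, the states of
$\op{enc}(N)$ with a dead successor are exactly those of $N$.
\end{proof}

\section{Two-valued tests}\label{sec:tests}

We construct a process $V_q(y,c)$ that tests a state $y$ against the word
spelled by a state $c$. It has to reveal the outcome of the test and nothing
more about $y$. If $c$ is not a word state, it must reveal nothing about $y$ at
all, although this is not a first-order property of $c$.

A \emph{pointer} is a state or one of two extra symbols $\top$ and $\bot$. An
unknown with a pointer argument abbreviates three unknowns: one for states, one
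for $\top$ and one for $\bot$.

\begin{definition}
A \emph{tester} over $\Sigma$ has a finite set of \emph{controls}. For each
control $q$ and $\ell\in\Sigma$ it has a next control $q\cdot\ell$ and
first-order formulas $\op{end}_q(y)$, $\op{ok}_{q,\ell}(y)$ and
$\op{move}_{q,\ell}(y,y')$.

For a state $y$, the set $\op{Next}_{q,\ell}(y)$ contains $\top$ and all $y'$
with $\op{move}_{q,\ell}(y,y')$, and it contains $\bot$ iff
$\op{ok}_{q,\ell}(y)$ fails. We put $\op{Next}_{q,\ell}(\top)=\{\top\}$ and
$\op{Next}_{q,\ell}(\bot)=\{\top,\bot\}$, and let $\op{end}_q$ be true of $\top$
and false of $\bot$. For a pointer $y$ define
\begin{align*}
y\models q[\varepsilon] &\iff \op{end}_q(y),\\
y\models q[\ell\sigma] &\iff y'\models(q\cdot\ell)[\sigma]
   \text{ for all } y'\in\op{Next}_{q,\ell}(y).
\end{align*}
\end{definition}

Thus $\top$ passes every test $q[\sigma]$, and $\bot$ passes none. We assume
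that each tester has a control $\op{eq}$ with $\op{eq}\cdot\ell=\op{eq}$, for
which the three formulas are $\op{dead}(y)$, $\op{only}_\ell(y)$ and
$y\go{\ell}y'$. A state satisfies $\op{eq}[\sigma]$ iff it spells $\sigma$.

Given a tester, we specify $K$ and $V$ as follows, for pointers $y$ and states
$c$:
\[
K_{q,\ell}(y,c)=\{V_{q\cdot\ell}(y',c)\mid y'\in\op{Next}_{q,\ell}(y)\}.
\]
If $c$ is dead, then $V_q(y,c)$ is $1$ if $\op{end}_q(y)$ holds, and $0$
otherwise. If $\op{only}_\ell(c)$, then
\begin{equation}\label{eq:V}
\begin{split}
V_q(y,c)={}&\{\pair{K_{q,\ell}(y,c'),V_{\op{eq}}(\bot,c')}\mid c\go{\ell}c'\}\\
{}\cup{}&\{\pair{K_{q,\ell}(i,c'),V_{\op{eq}}(c'',c')}\mid
  i\in\{\top,\bot\},\ c\go{\ell}c',\ c\go{\ell}c''\}.
\end{split}
\end{equation}
If $c$ enables more than one action, then $V_q(y,c)=0$. No unknown or body
involves more than two variables. The second set in (\ref{eq:V}) is there to
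absorb the first when $c$ has successors that behave differently.

\begin{lemma}\label{lem:test}\mbox{}
\begin{enumerate}
\item[(a)] For all $q$ and $\sigma$ there are distinct processes
$v^\top_{q,\sigma}$ and $v^\bot_{q,\sigma}$, independent of the graph, such that
whenever $c$ spells $\sigma$, the process $V_q(y,c)$ is $v^\top_{q,\sigma}$ if
$y\models q[\sigma]$, and $v^\bot_{q,\sigma}$ otherwise.
\item[(b)] If $c$ is not a word state, then $V_q(y,c)$ does not depend on $y$.
\item[(c)] For bisimilar states $c$ and $c'$ of bisimilar graphs,
$V_q(\top,c)=V_q(\top,c')$ and $V_q(\bot,c)=V_q(\bot,c')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on the length of the word, for all controls at once. For
$\varepsilon$ the two processes are $1$ and $0$. Let $c$ spell $\ell\sigma$, so
that all its successors spell $\sigma$. Put
\[
k^\top=\{v^\top_{q\cdot\ell,\sigma}\},\qquad
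k^\bot=\{v^\top_{q\cdot\ell,\sigma},v^\bot_{q\cdot\ell,\sigma}\}.
\]
These are distinct. Let $j=\top$ if $y\models q[\ell\sigma]$, and $j=\bot$
otherwise. As $\top\in\op{Next}_{q,\ell}(y)$, the induction hypothesis gives
$K_{q,\ell}(y,c')=k^j$ for each successor $c'$. In particular
$K_{q,\ell}(i,c')=k^i$ for $i\in\{\top,\bot\}$. Hence
\[
V_q(y,c)=\{\pair{k^j,v^\bot_{\op{eq},\sigma}},\
\pair{k^\top,v^\top_{\op{eq},\sigma}},\ \pair{k^\bot,v^\top_{\op{eq},\sigma}}\}.
\]
Since $v^\top_{\op{eq},\sigma}\neq v^\bot_{\op{eq},\sigma}$, the two values of
$j$ give distinct processes.

(b) Modify the system: whenever $c$ is not a word state, replace the right-hand
side for $V_q(y,c)$ by the right-hand side for $V_q(\bot,c)$. Let $V',K'$ be the
solution of the modified system. The equations whose second argument is a word
state are unchanged, and they refer only to each other. So on those instances
$V',K'$ coincide with $V,K$. If $c$ is not a word state, then $V'_q(y,c)$ is
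independent of $y$ by construction. So is $K'_{q,\ell}(y,c)$, because
$\op{Next}_{q,\ell}(y)$ is never empty.

By uniqueness of solutions, it suffices to show that $V',K'$ solve the original
system. For this we check that, when $c$ is not a word state, the original
right-hand side for $V_q(y,c)$, evaluated at $V',K'$, is independent of $y$. As
$c$ is not dead, the only nontrivial case is (\ref{eq:V}). Its second set does
not involve $y$. Consider the element of the first set that belongs to a
successor $c'$.
\begin{itemize}
\item If $c'$ is not a word state, this element is independent of $y$.
\item If $c'$ spells $\sigma$, then some successor $c''$ of $c$ does not spell
$\sigma$, for otherwise $c$ would be a word state. By (a),
$V'_{\op{eq}}(c'',c')=V'_{\op{eq}}(\bot,c')$. By the proof of (a),
$K'_{q,\ell}(y,c')$ is $K'_{q,\ell}(\top,c')$ or $K'_{q,\ell}(\bot,c')$. So the
element already belongs to the second set.
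\end{itemize}

(c) The equations with pointer $\top$ or $\bot$, together with all equations
for the control $\op{eq}$, form a modal specification. Apply
Lemma~\ref{lem:modal}.
\end{proof}

\section{Decomposing a result into observations}\label{sec:obs}

Call a set $D$ of finite words \emph{thin} if no infinite word has infinitely
many prefixes in $D$. Call it \emph{thick} if uncountably many infinite words do.

Suppose that an unknown $Z(y,x)$ has been specified over $\Sigma$-graphs, where
$x$ is a state and $y$ is a state or $\bot$. Let $F_Z$ be the operation with root
$X_0$ that is obtained by adding the equations
\begin{align*}
X_0&=\{W(y,r)\mid y\text{ is a state or }\bot\},\\
W(y,x)&=\bigl\langle Z(y,x),\
  \{\pair{\ell,W(y,x')}\mid\ell\in\Sigma,\ x\go{\ell}x'\}\bigr\rangle .
\end{align*}
So $W(y,r)$ is a copy of the reachable part of the argument, in which each
state $x$ is annotated with $Z(y,x)$.

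\begin{proposition}\label{prop:obs}
Let $\approx$ be either bisimilarity or total bisimilarity of $\Sigma$-graphs,
and let $D\subseteq\Sigma^*$. Suppose that in each graph certain states are
designated as \emph{active}, each with a \emph{content} in $D$, and that a
relation ``$y$ \emph{exhibits} the word $\sigma$'' is given. Assume the
following.
\begin{enumerate}
\item[(P1)] Let $M\approx M'$, and let $x$ in $M$ and $x'$ in $M'$ be bisimilar.
Then either both are inactive, and $Z(y,x)=Z(y',x')$ for all $y,y'$; or both are
active with the same content $\sigma$, and $Z(y,x)=Z(y',x')$ holds iff both or
neither of $y,y'$ exhibit $\sigma$.
\item[(P2)] The pointer $\bot$ exhibits no word. The words exhibited by a state
are closed under prefixes and linearly ordered by the prefix relation.
\item[(P3)] If $\sigma$ is the content of a reachable active state, then some
state of the same graph exhibits exactly the prefixes of $\sigma$.
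\end{enumerate}
Let $D_M$ be the set of contents of reachable active states of $M$, and
$\op{Obs}(y)$ the set of words in $D_M$ that $y$ exhibits. If $M\approx M'$,
with roots $r$ and $r'$, then:
\begin{enumerate}
\item[(a)] $W(y,r)=W(y',r')$ iff $\op{Obs}(y)=\op{Obs}(y')$;
\item[(b)] if $D$ is thin, then $F_Z(M)\sim F_Z(M')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each reachable state of either graph is bisimilar to a reachable state of the
other. So $D_M=D_{M'}$, by (P1).

(a) Let $\op{Obs}(y)=\op{Obs}(y')$. By (P1), $Z(y,x)=Z(y',x')$ for all bisimilar
reachable $x$ and $x'$. Relate $W(y,x)$ to $W(y',x')$ for all such $x,x'$, and
likewise the corresponding subterms of their right-hand sides. Together with
equality of processes, this relation is a bisimulation. Hence $W(y,r)=W(y',r')$.

Conversely, let $W(y,r)=W(y',r')$. Since pairing is injective, the pairs
$(x,x')$ of reachable states with $W(y,x)=W(y',x')$ form a bisimulation, and
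$Z(y,x)=Z(y',x')$ for each of them. Every reachable state of either graph occurs
in such a pair. So (P1) gives $\op{Obs}(y)=\op{Obs}(y')$.

(b) By (P2) and thinness, each $\op{Obs}(y)$ is finite. So it is empty, or it
consists of the prefixes in $D_M$ of its longest element. Conversely, the empty
set is $\op{Obs}(\bot)$, and by (P3) the set of prefixes in $D_M$ of any
$\sigma\in D_M$ is $\op{Obs}(y)$ for some state $y$. Thus the family of all sets
$\op{Obs}(y)$ is determined by $D_M$. By (a), $X_0$ has the same elements in $M$
as in $M'$.
\end{proof}

\section{From tilings to operations}\label{sec:tilings}

Fix a tiling system $\T$. We first replace each tile by two copies with the
same constraints and the same membership of $T_0$. This does not affect
recurrence, and now a recurrent system has uncountably many recurrent tilings.

\subsection{A language of partial tilings}

Let $\Sigma=T\cup\{\#\}$. The \emph{code} of a tiling $f$ is the infinite word
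$\#d_0\#d_1\#d_2\cdots$, where $d_n=f(0,n)\,f(1,n-1)\cdots f(n,0)$. Consider the
deterministic finite automaton that reads a word and emits subsets of $\Sigma$
as follows.
\begin{itemize}
\item On the first letter it emits $\{\#\}$, $T$ and $\{\#\}$.
\item On a tile $t$ preceded by $\#$, it emits the set of tiles that fit above $t$.
\item On a tile $t$ preceded by a tile $s$, it emits the set of tiles that fit
above $t$ and to the right of $s$.
\item On $\#$ preceded by a tile $s$, it emits the set of tiles that fit to the
right of $s$, and then $\{\#\}$.
\item On $\#$ preceded by $\#$, it emits nothing.
\end{itemize}
It accepts if the last two letters are $\#t$ with $t\in T_0$. A finite word is
\emph{consistent} if its $i$th letter belongs to the $i$th set emitted while
reading it, whenever both exist. Let $D_\T$ be the set of consistent accepted
words.

\begin{lemma}\label{lem:tiling}
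The set $D_\T$ is thick if $\T$ is recurrent, and thin otherwise.
\end{lemma}

\begin{proof}
Let $w$ be an infinite word whose prefixes are all consistent. By the first
clause, $w$ begins with $\#d_0\#$ for a single tile $d_0$. Suppose that it
begins with $\#d_0\#\cdots\#d_n\#$, where each $d_k$ consists of $k+1$ tiles.
The sets emitted on $d_n\#$ govern the next $n+3$ positions. They say exactly
that these positions carry $n+2$ tiles that fit against $d_n$, followed by $\#$.
By induction, the infinite words with only consistent prefixes are precisely the
codes of tilings. Consistency is closed under prefixes. Hence the infinite words
with infinitely many prefixes in $D_\T$ are precisely the codes of recurrent
tilings.
\end{proof}

\subsection{The operation}

We define a tester. Besides $\op{eq}$, it has a control $\op{pre}$, which is
like $\op{eq}$ except that $\op{end}_{\op{pre}}$ is always true. Its other
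controls are the states of the automaton, with the automaton's transition
function. The initial one is called $\op{chk}$. For such a control $q$, the
formula $\op{end}_q$ is true iff $q$ is accepting. If the automaton emits
$\Gamma_1,\ldots,\Gamma_k$ on reading $\ell$ in $q$, then:
\begin{itemize}
\item $\op{ok}_{q,\ell}(y)$ says that on every path of length at most $k$ from
$y$, the $i$th label lies in $\Gamma_i$, for each $i$;
\item $\op{move}_{q,\ell}(y,y')$ says that some path from $y$ to $y'$ has length
$k$, or is shorter and ends in a dead state.
\end{itemize}
If $x$ spells $\sigma$, the test $\op{chk}[\sigma]$ compares the letters of
$\sigma$ with the emitted sets, one by one. So in that case
$x\models\op{chk}[\sigma]$ iff $\sigma\in D_\T$. Now put
\[
Z(y,x)=\{\pair{V_{\op{pre}}(y,x),V_{\op{chk}}(\bot,x)}\}\cup
\{\pair{V_{\op{pre}}(i,x),V_{\op{chk}}(x,x)}\mid i\in\{\top,\bot\}\},
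\]
and let $F_\T=F_Z\circ\op{dec}$. This operation is computable from $\T$ and has
dimension two.

Call a state active, with content $\sigma$, if it spells a word $\sigma\in D_\T$.
Say that $y$ exhibits $\sigma$ if $y\models\op{pre}[\sigma]$.

\begin{lemma}\label{lem:P}
Conditions (P1)--(P3) hold, with bisimilarity for $\approx$.
\end{lemma}

\begin{proof}
For (P1) we use Lemma~\ref{lem:test}. If $x$ is not a word state, then $Z(y,x)$
is the singleton of $\pair{V_{\op{pre}}(\bot,x),V_{\op{chk}}(\bot,x)}$, which is
the same for bisimilar states. If $x$ spells $\sigma\notin D_\T$, then
\[
Z(y,x)=\{\pair{v^\top_{\op{pre},\sigma},v^\bot_{\op{chk},\sigma}},\
\pair{v^\bot_{\op{pre},\sigma},v^\bot_{\op{chk},\sigma}}\}.
\]
If $x$ spells $\sigma\in D_\T$, then $Z(y,x)$ consists of two fixed pairs with
second component $v^\top_{\op{chk},\sigma}$, and the pair
$\pair{V_{\op{pre}}(y,x),v^\bot_{\op{chk},\sigma}}$. The last pair records
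exactly whether $y$ exhibits $\sigma$.

A state that exhibits $\sigma$ exhibits its prefixes. It has a path labelled
$\sigma$, and each of its paths of length at most $|\sigma|$ is labelled by a
prefix of $\sigma$. This gives (P2). A state that spells $\sigma$ exhibits
exactly the prefixes of $\sigma$, which gives (P3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\T$ is not recurrent, then $D_\T$ is thin. So $F_\T$ respects bisimulation,
by Proposition~\ref{prop:obs}(b) and Lemma~\ref{lem:code}.

Let $\T$ be recurrent. The $\Sigma$-graph $N_\infty$ has as states all words in
$\Sigma^*$ and further states $s_0,s_1,\ldots$, with root $s_0$. Its transitions
are
\[
\ell\sigma\go{\ell}\sigma,\qquad s_i\go{\#}s_{i+1},\qquad
s_i\go{\#}\sigma\ \text{ for }|\sigma|=i.
\]
Let $N_n$ be its restriction to $s_0,\ldots,s_n$ and the words of length at most
$n$, and let $N^*$ be the ultraproduct of the $N_n$. Each state of $N_\infty$
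has finitely many outgoing transitions, and has the same ones in $N_n$ for all
large $n$. So the reachable part of $N^*$ is a copy of $N_\infty$. Consequently
$\op{enc}(N^*)$ is an ultraproduct of finite graphs that is bisimilar to the
countable graph $\op{enc}(N_\infty)$.

We have $F_\T(\op{enc}(N^*))=F_Z((N^*)^+)$. In $(N^*)^+$ every word of $D_\T$ is
spelled by a reachable state. For an infinite word $w$, let $y_w$ be the state
of $N^*$ whose $n$th component is the prefix of $w$ of length $n$. By \L o\'s's
theorem, $y_w$ exhibits exactly the prefixes of $w$. If $w$ has infinitely many
prefixes in $D_\T$, then $\op{Obs}(y_w)$ determines $w$. Since $D_\T$ is thick,
Proposition~\ref{prop:obs}(a) shows that the root of $F_\T(\op{enc}(N^*))$ has
uncountably many pairwise non-bisimilar successors. Now apply
Lemma~\ref{lem:ultra}.
\end{proof}

\section{Inductive conditions}\label{sec:ind}

An \emph{inductive definition} is a finite list of clauses
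$P(\bar x)\Leftarrow\psi$, one for each predicate $P$. The formula $\psi$ is
built by $\wedge$, $\vee$ and quantifiers from calls $P'(\bar z)$ and modal
conditions on single variables or $r$. A quantifier is \emph{local} if it ranges
over the $\ell$-successors of a variable or of $r$; we write
$\forall(x\go{\ell}x')$ and $\exists(x\go{\ell}x')$, with $x'$ the bound
variable. It is \emph{global} if it ranges over all states. The predicates are
interpreted by the least fixed point. With local quantifiers only, this is a
fragment of the higher-dimensional $\mu$-calculus of \textsc{Otto} \cite{Ot99}.

\begin{lemma}\label{lem:ind}
From an inductive definition one can compute a globally modal specification,
with unknowns $L_P$ and $R_P$ for each predicate $P$, such that in every graph
\[
L_P(\bar s)\neq R_P(\bar s)\iff P(\bar s)\text{ holds}.
\]
If all quantifiers are local, the specification is modal.
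\end{lemma}

\begin{proof}
Introduce a predicate for each subformula. Then each clause is a modal
condition, or a disjunction or conjunction of a family of calls. The family is
indexed by a set $I$, which is a fixed finite set or the range of a quantifier.
Write $L_i,R_i$ for the unknowns that belong to its members.

For a modal condition, let $R=0$, and let $L$ be $1$ if the condition holds and
$0$ otherwise. For a disjunction put
\[
L=\{\pair{L_i,R_i}\mid i\in I\},\qquad R=\{\pair{R_i,R_i}\mid i\in I\}.
\]
Whatever the values of the $L_i$ and $R_i$, these two right-hand sides differ
iff $L_i\neq R_i$ for some $i$. For a conjunction, let $\Delta$ abbreviate
$\{\pair{L_i,L_i}\mid i\in I\}$, and put
\[
L=\{\Delta\cup\{\pair{L_i,R_i}\}\mid i\in I\}\cup\{\Delta\},\qquad
R=\{\Delta\cup\{\pair{L_i,R_i}\}\mid i\in I\}.
\]
These are equal iff $\pair{L_i,R_i}\in\Delta$ for some $i$. So they differ iff
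$L_i\neq R_i$ for all $i$. It follows that the set of instances with $L\neq R$
is closed under the clauses, and hence contains the least fixed point.

For the converse, modify the system: for each instance outside the least fixed
point, replace the right-hand side for $R$ by that for $L$. In the solution of
the modified system, $L=R$ for all these instances. Each of them is a false
condition, a disjunction with all members outside the least fixed point, or a
conjunction with some member outside it. In each case the two original
right-hand sides take the same value. So this solution also solves the original
system, and uniqueness completes the proof.
\end{proof}

We need three predicates, all with local quantifiers:
\begin{align*}
\op{Eq}(x,y)\Leftarrow{}&(\op{dead}(x)\wedge\op{dead}(y))\vee{}\\
 &\textstyle\bigvee_\ell\bigl(\op{only}_\ell(x)\wedge\op{only}_\ell(y)\wedge
 \forall(x\go{\ell}x')\,\forall(y\go{\ell}y')\,\op{Eq}(x',y')\bigr),\\
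\op{Neq}(x,y)\Leftarrow{}&\textstyle\bigvee_\ell\bigl(
 \exists(x\go{\ell}x')\,\forall(y\go{\ell}y')\,\op{Neq}(x',y')\vee
 \exists(y\go{\ell}y')\,\forall(x\go{\ell}x')\,\op{Neq}(x',y')\bigr),\\
\op{Cons}_\ell(v,z)\Leftarrow{}&\op{Eq}(v,v)\wedge
 \exists(v\go{\ell}v')\,\op{Eq}(v',z).
\end{align*}
By induction, $\op{Eq}(x,y)$ holds iff $x$ and $y$ spell the same word. The
clause for $\op{Neq}$ is dual to the definition of bisimilarity, so
$\op{Neq}(x,y)$ holds iff $x\not\sim y$. Finally, $\op{Cons}_\ell(v,z)$ holds
iff $z$ spells some word $\tau$ and $v$ spells $\ell\tau$.

Inductive definitions can simulate counter machines, which accept all
recursively enumerable languages \cite{Mi67}. Fix a letter $\lp$, and call a
state that spells $\lp^n$ a \emph{numeral} for $n$. Take a predicate for each
instruction, with numerals for the counters as arguments, saying that the
machine accepts from this configuration. A test for zero is the modal condition
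$\op{dead}$ or its negation. A decrement moves to a $\lp$-successor. An
increment of $z$ chooses a state $v$ with $\op{Cons}_\lp(v,z)$. A one-way input
is a word state, and is read by moving to a successor. Any derivation by these
clauses follows an accepting run. Conversely, an accepting run gives a
derivation if the chosen states can range over numerals for all $n$.

\section{Connected graphs}\label{sec:conn}

On connected graphs the selection of an arbitrary state is harmless, and
$F_\T$ always respects bisimulation. To prove Theorem~\ref{thm:conn} we observe
the past of the selected state instead of its future. This is not invariant,
even on connected graphs.

Number the letters of $T\cup\{\#\}$ from $1$ to $m$. Translate each word
$\ell_1\cdots\ell_k$ into
\[
\la^{n_1}\lb\,\la^{n_2}\lb\cdots\la^{n_k}\lb,\qquad\text{where }
n_i=m(i-1)+\ell_i .
\]
Note that $n_1<n_2<\cdots<n_k$. Let $D\subseteq\{\la,\lb\}^*$ be the image of
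$D_\T$. The translation preserves and reflects the prefix order. So $D$ is a
decidable set, which is thick if $\T$ is recurrent and thin otherwise.

In this section $\Sigma=\{\la,\lb,\lp,\ld\}$. The \emph{content} of a word, or of
a state that spells it, is obtained by deleting the letters $\lp$ and $\ld$.

\subsection{The operation}

A \emph{backward path} from $y$ is a sequence $y=y_0,y_1,\ldots,y_j$ with
transitions $y_i\go{\sigma_i}y_{i-1}$, where $\sigma_i\in\{\la,\lb\}$. It
\emph{reads} $\sigma_1\cdots\sigma_j$. A state \emph{exhibits} $\sigma$ if some
backward path from it reads $\sigma$, and every backward path from it of length
at most $|\sigma|$ reads a prefix of $\sigma$. The pointer $\bot$ exhibits no
word. Condition (P2) is immediate.

We use a tester with two controls $\op{all}$ and $\op{none}$ besides $\op{eq}$.
Each is its own next control. On $\lp$ and $\ld$, the formula $\op{ok}$ is true
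and $\op{move}(y,y')$ is $y'=y$. On $\ell\in\{\la,\lb\}$, the formula
$\op{move}(y,y')$ is $y'\go{\ell}y$, the formula $\op{ok}_{\op{none},\ell}$ is
true, and $\op{ok}_{\op{all},\ell}(y)$ says that $y$ has no incoming transition
labelled with the other letter of $\{\la,\lb\}$. Finally, $\op{end}_{\op{all}}$
is true and $\op{end}_{\op{none}}$ is false. For a word $\tau$ with content
$\sigma$, and $y$ a state or $\bot$,
\begin{equation}\label{eq:past}
y\text{ exhibits }\sigma\iff
y\models\op{all}[\tau]\text{ and }y\not\models\op{none}[\tau].
\end{equation}

The next notion is an invariant condition that guarantees a state with a given
past. Let $\sigma=\sigma_1\cdots\sigma_k\in\{\la,\lb\}^*$ and
$\tau_0\in\Sigma^*$, and put $\tau_i=\sigma_i\tau_{i-1}$. We say that $\sigma$
is \emph{anchored at} $\tau_0$ in a graph if the following hold:
\begin{itemize}
\item some state spells $\tau_k$;
\item if $u$ has an $\la$- or $\lb$-transition to a state that spells $\tau_i$,
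where $0\le i\le k$, then $i<k$ and $u$ spells $\tau_{i+1}$.
\end{itemize}
In that case, start from a state that spells $\tau_k$ and follow $k$ transitions
to a state $y$. Some backward path from $y$ reads $\sigma$. Every backward path
from $y$ passes through states that spell $\tau_0,\tau_1,\ldots$, and so reads a
prefix of $\sigma$. Thus $y$ exhibits exactly the prefixes of $\sigma$.

Anchoring is inductive. With a list of labels abbreviating a finite conjunction
or disjunction, put
\begin{align*}
\op{Anch}(z,c)\Leftarrow{}&
 \bigl(\op{dead}(c)\wedge\forall u\,\forall(u\go{\la,\lb}u')\,\op{Neq}(u',z)\bigr)
 \ \vee\ \exists(c\go{\lp,\ld}c')\,\op{Anch}(z,c')\ \vee{}\\
&\textstyle\bigvee_{\ell\in\{\la,\lb\}}\exists(c\go{\ell}c')\,\exists v\,
 \bigl(\op{Cons}_\ell(v,z)\wedge\op{Anch}(v,c')\wedge{}\\
&\hspace{42mm}\forall u\,\forall(u\go{\la,\lb}u')\,
 (\op{Neq}(u',z)\vee\op{Eq}(u,v))\bigr).
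\end{align*}
For word states $z$ and $c$, this holds iff the content of $c$ is anchored at the
word spelled by $z$. This follows by induction on the length of the word spelled
by $c$.

Let $\op{Acc}(c)$ simulate a counter machine for $D$ on the content of $c$,
choosing numerals by global quantifiers. For a word state $c$, it implies that
the content of $c$ is in $D$. The converse holds if the graph has numerals for
all $n$. Call $c$ \emph{active} if it satisfies
\[
\op{Act}(c)\Leftarrow\op{Eq}(c,c)\wedge\op{Acc}(c)\wedge
\exists z\,(\op{Eq}(z,z)\wedge\op{Anch}(z,c)).
\]
The content of an active state is in $D$ and is anchored, so (P3) holds.

Take $L=L_{\op{Act}}$ and $R=R_{\op{Act}}$ from Lemma~\ref{lem:ind}. Write
$U(y,y',x)$ for $\pair{V_{\op{all}}(y,x),V_{\op{none}}(y',x)}$, and put
\begin{align*}
Z(y,x)={}&\{\pair{U(y,y,x),R(x)}\}\ \cup\ \{\pair{U(\top,\bot,x),L(x)}\}\ \cup{}\\
&\{\pair{U(i,j,x),R(x)}\mid i,j\in\{\top,\bot\},\ (i,j)\neq(\top,\bot)\}.
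\end{align*}
Let $F^c_\T=F_Z\circ\op{dec}$. This operation is computable from $\T$.

\begin{lemma}\label{lem:Pc}
Condition (P1) holds, with total bisimilarity for $\approx$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:modal} and~\ref{lem:test}(c), the processes $L(x)$, $R(x)$
and $U(i,j,x)$, for $i,j\in\{\top,\bot\}$, are the same for bisimilar states of
totally bisimilar graphs. Hence so is activity, and so is the union $Z_0(x)$ of
the last two sets in the definition of $Z$. By Lemma~\ref{lem:test}(a,b),
$U(y,y,x)$ is one of the processes $U(i,j,x)$.

If $x$ is inactive, then $L(x)=R(x)$, and so $Z(y,x)=Z_0(x)$. Let $x$ be active,
with content $\sigma$. Then $L(x)\neq R(x)$, and the four processes $U(i,j,x)$
are distinct. By (\ref{eq:past}), $U(y,y,x)=U(\top,\bot,x)$ iff $y$ exhibits
$\sigma$. In that case $Z(y,x)$ is $Z_0(x)$ with the additional element
$\pair{U(\top,\bot,x),R(x)}$. Otherwise it is $Z_0(x)$.
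\end{proof}

\subsection{A connected ultraproduct}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Let $\T$ be non-recurrent. Bisimilar connected $A$-graphs have totally bisimilar
decodings. So the first claim follows from Proposition~\ref{prop:obs}(b).

Let $\T$ be recurrent, so that $D$ is thick. Fix an injection $\nu:D\to\N$. For
$\sigma=\sigma_1\cdots\sigma_k\in D$ put
\[
\rho_\sigma=\sigma_k\cdots\sigma_1\,\ld\,\lp^{\nu(\sigma)},\qquad
\kappa_\sigma=\sigma_1\lp^{\nu(\sigma)}\sigma_2\lp^{\nu(\sigma)}\cdots
\sigma_k\lp^{\nu(\sigma)} .
\]
Let $\mathcal W$ be the set of all suffixes of these words. The graph $N_n$
consists of a root $r$ and the words in $\mathcal W$ of length at most $n$. It
has the transitions $\ell\tau\go{\ell}\tau$, and a transition $r\go{\ld}\tau$ to
each of its words. Let $N^*$ be the ultraproduct of the $N_n$.

\emph{The graph $N^*$ is connected and has countably many bisimilarity classes.}
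By \L o\'s's theorem, the root has a transition to every other state and has no
incoming transitions, and every other state has at most one outgoing transition.
So the behaviour of each other state is a finite or infinite word. The finite
words that occur are those in $\mathcal W$. We show that an infinite word $w$
that occurs is eventually constant.

Each prefix of $w$ is a factor of some $\rho_\sigma$ or $\kappa_\sigma$. One of
the two families supplies arbitrarily long prefixes, and therefore all of them.
\begin{itemize}
\item Suppose it is the $\kappa_\sigma$. Then each prefix of $w$ is a factor of
infinitely many $\kappa_\sigma$, and so of one for which $\nu(\sigma)$ exceeds
its length. Hence $w$ has at most one letter other than $\lp$.
\item Suppose it is the $\rho_\sigma$. If $w$ contains $\ld$ or $\lp$, then all
later letters are $\lp$. Otherwise the blocks of $\la$'s between consecutive
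$\lb$'s in $w$ get strictly shorter, so $w$ contains only finitely many $\lb$'s.
\end{itemize}
Thus the quotient $N^\circ$ of $N^*$ by bisimilarity is countable and connected.
The graphs $\op{enc}(N_n)$, $\op{enc}(N^*)$ and $\op{enc}(N^\circ)$ are
connected as well, and the last two are bisimilar.

\emph{In $(N^*)^+$, every $\sigma\in D$ is the content of a reachable active
state.} Take a successor of the root that spells $\kappa_\sigma$. Since $\nu$ is
unbounded, there are numerals for all $n$, so this state satisfies $\op{Acc}$.
Moreover, $\sigma$ is anchored at $\tau_0=\ld\,\lp^{\nu(\sigma)}$. Indeed, some
state spells $\tau_k=\rho_\sigma$. A state with an $\la$- or $\lb$-transition to
a state that spells $\tau_i$ is not the root, so it spells a word
$\ell\tau_i\in\mathcal W$. This word ends in $\ld\,\lp^{\nu(\sigma)}$, and as
$\nu$ is injective it is a suffix of $\rho_\sigma$. So it is $\tau_{i+1}$.

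Finally, let $w$ have infinitely many prefixes in $D$. For large $n$, let
$\sigma^{(n)}$ be the longest prefix of $w$ in $D$ with
$|\rho_{\sigma^{(n)}}|\le n$. In $N_n$ the state $\ld\,\lp^{\nu(\sigma^{(n)})}$
exhibits exactly the prefixes of $\sigma^{(n)}$. These states define a state
$y_w$ of $N^*$. Exhibiting a given word is a first-order property, and
$|\sigma^{(n)}|$ tends to infinity. So $y_w$ exhibits exactly the prefixes of
$w$, and $\op{Obs}(y_w)$ determines $w$. By Proposition~\ref{prop:obs}(a), the
root of $F^c_\T(\op{enc}(N^*))=F_Z((N^*)^+)$ has uncountably many pairwise
non-bisimilar successors. The connected version of Lemma~\ref{lem:ultra} now
applies.
\end{proof}

\section{The complexity of respect for bisimulation}\label{sec:compl}

\begin{proof}[Proof of Theorem~\ref{thm:compl}]
\emph{Upper bound.} Suppose that $M\sim M'$ and $F(M)\not\sim F(M')$. Then some
pairs of states of $F(M)$ and $F(M')$, including the pair of roots, can be ranked
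by ordinals in such a way that each ranked pair has a transition on one side all
of whose answers lead to pairs of smaller rank. Conversely, such a ranking
excludes bisimilarity.

Form one structure from $M$, $M'$, a bisimulation between them, a large enough
ordinal with its order, and the ranking. If the graphs are connected, add
functions that send each state other than a root to a predecessor nearer to the
root. A countable elementary substructure retains the bisimulation, the ranking,
the well-foundedness of the order, and connectedness. So $F$ fails to respect
bisimulation (on connected graphs) iff there are countable (connected) $M,M'$
and a bisimulation relating their roots, such that no bisimulation relates the
roots of $F(M)$ and $F(M')$. This condition is $\Sigma^1_2$.

\emph{Lower bound.} By the normal form theorem \cite{Ro67}, every $\Pi^1_2$
statement about a number $e$ can be put in the form: for all $\alpha\subseteq\N$,
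the tree $S_e^\alpha\subseteq\N^{<\omega}$ has an infinite branch. Here
membership of $S^\alpha_e$ is decidable with oracle $\alpha$, uniformly in $e$.
Code finite sequences by numbers, with $0$ for the empty sequence.

Let $\Sigma=\{\la,\lb,\lp\}$, and define
\begin{align*}
\op{Num}(z)&\Leftarrow\op{dead}(z)\vee
 \exists(z\go{\lp}z')\,(\op{Cons}_\lp(z,z')\wedge\op{Num}(z')),\\
\op{Std}&\Leftarrow\exists(r\go{\la}z)\,\op{dead}(z)\wedge
 \forall(r\go{\la}z)\,\bigl(\op{Num}(z)\wedge
 \exists(r\go{\la}v)\,\op{Cons}_\lp(v,z)\bigr).
\end{align*}
Then $\op{Std}$ holds iff the $\la$-successors of the root are numerals and
include a numeral for every $n$. Assume this, and let $\alpha$ be the set of
those $n$ for which some $\lb$-successor of the root is a numeral for $n$.

For a numeral $z$, membership of $\alpha$ is expressed by
$\exists(r\go{\lb}v)\,\op{Eq}(v,z)$, and non-membership by
$\forall(r\go{\lb}v)\,\op{Neq}(v,z)$. So counter machines with oracle $\alpha$
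can be simulated with local quantifiers only, choosing numerals among the
$\la$-successors of the root. This gives inductive predicates $\op{Out}(s)$ and
$\op{Ext}(s,n,t)$. On numerals, the first says that $s$ codes a sequence outside
$S_e^\alpha$, and the second that $t$ codes the extension of $s$ by $n$. Put
\begin{align*}
\op{Wf}(s)&\Leftarrow\op{Out}(s)\vee
 \forall(r\go{\la}n)\,\exists(r\go{\la}t)\,(\op{Ext}(s,n,t)\wedge\op{Wf}(t)),\\
P&\Leftarrow\op{Std}\wedge\exists(r\go{\la}z)\,(\op{dead}(z)\wedge\op{Wf}(z)).
\end{align*}
Thus $P$ holds in a graph iff $\op{Std}$ holds and $S_e^\alpha$ has no infinite
branch. Let $F$ be the operation specified by
\[
X_0=\{\pair{0,L_P},\ \pair{1,L_P},\ \pair{i,R_P}\},
\]
where $i=1$ if the root has two distinct dead $\la$-successors, and $i=0$
otherwise. By Lemmas~\ref{lem:modal} and~\ref{lem:ind}, the processes $L_P$ and
$R_P$ are the same in bisimilar graphs.

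If the statement about $e$ is true, then $P$ fails in every graph. So
$X_0=\{\pair{0,L_P},\pair{1,L_P}\}$, and $F\circ\op{dec}$ respects bisimulation.

If the statement is false, choose an $\alpha$ for which $S_e^\alpha$ has no
infinite branch. Let $N$ consist of the words $\lp^n$, with transitions
$\lp^{n+1}\go{\lp}\lp^n$, and a root that has an $\la$-transition to each
$\lp^n$ and a $\lb$-transition to $\lp^n$ for each $n\in\alpha$. Let $N'$ be $N$
with a second dead $\la$-successor of the root. Then $\op{enc}(N)$ and
$\op{enc}(N')$ are connected and bisimilar. In both their decodings $P$ holds,
so $L_P\neq R_P$, but the values of $i$ differ. Hence $F\circ\op{dec}$ does not
respect bisimulation, even on connected graphs.
\end{proof}

\section{Remaining questions}\label{sec:end}

Corollary~\ref{cor:syntax} concerns exact characterisations. It does not exclude
a larger language that contains all first-order operations respecting
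bisimulation along with some that are not first-order definable. A trivial
example is obtained by applying an arbitrary first-order operation to the
bisimulation quotient of the reachable part of the argument. We do not know
whether a natural rule format has this property.

Theorem~\ref{thm:main} uses dimension two, which is the dimension of parallel
composition. We leave open whether the operations of dimension one that respect
bisimulation have an effective syntax.

Finally, our proofs compare operations on finite graphs only, but they use that
a sound language describes operations which respect bisimulation on infinite
graphs too. If respect is demanded on finite graphs alone, then every $F_\T$
qualifies, because the set $D_M$ in Proposition~\ref{prop:obs} is then finite.
Whether that variant of the problem has an effective syntax is not decided by
the present method.

\begin{thebibliography}{99}

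\bibitem{Ac88} P.~Aczel. \emph{Non-Well-Founded Sets}. CSLI Lecture Notes 14,
Stanford, 1988.

\bibitem{BGS92} J.L.~Balc\'azar, J.~Gabarr\'o and M.~S\'antha. Deciding
bisimilarity is P-complete. \emph{Formal Aspects of Computing} 4:638--648, 1992.

\bibitem{vB76} J.~van Benthem. \emph{Modal Correspondence Theory}. PhD thesis,
University of Amsterdam, 1976.

\bibitem{vB98} J.~van Benthem. Program constructions that are safe for
bisimulation. \emph{Studia Logica} 60(2):311--330, 1998.

\bibitem{BCY26} J.~van Benthem, B.~ten Cate and X.~Yang. When do modal
definability and preservation theorems transfer to the finite?
arXiv:2603.12171, 2026.

\bibitem{BES94} J.~van Benthem, J.~van Eijck and V.~Stebletsova. Modal logic,
transition systems and processes. \emph{Journal of Logic and Computation}
4(5):811--855, 1994.

\bibitem{BFG04} B.~Bloom, W.~Fokkink and R.~van Glabbeek. Precongruence formats
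for decorated trace semantics. \emph{ACM Transactions on Computational Logic}
5(1):26--78, 2004.

\bibitem{BIM95} B.~Bloom, S.~Istrail and A.R.~Meyer. Bisimulation can't be
traced. \emph{Journal of the ACM} 42(1):232--268, 1995.

\bibitem{GV92} J.F.~Groote and F.~Vaandrager. Structured operational semantics
and bisimulation as a congruence. \emph{Information and Computation}
100(2):202--260, 1992.

\bibitem{Ha85} D.~Harel. Recurring dominoes: making the highly undecidable
highly understandable. \emph{Annals of Discrete Mathematics} 24:51--72, 1985.

\bibitem{Ho96} M.~Hollenberg. Bisimulation respecting first-order operations.
Logic Group Preprint Series, Utrecht University, 1996.

\bibitem{Ho98} M.~Hollenberg. \emph{Logic and Bisimulation}. PhD thesis, Utrecht
University, 1998.

\bibitem{JS08} P.~Jan\v{c}ar and J.~Srba. Undecidability of bisimilarity by
Defender's forcing. \emph{Journal of the ACM} 55(1), 2008.

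\bibitem{LX91} K.G.~Larsen and L.~Xinxin. Compositionality through an
operational semantics of contexts. \emph{Journal of Logic and Computation}
1(6):761--795, 1991.

\bibitem{Mi67} M.~Minsky. \emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{Ot99} M.~Otto. Bisimulation-invariant PTIME and higher-dimensional
$\mu$-calculus. \emph{Theoretical Computer Science} 224:237--265, 1999.

\bibitem{Ro67} H.~Rogers. \emph{Theory of Recursive Functions and Effective
Computability}. McGraw-Hill, 1967.

\bibitem{Ro97} E.~Rosen. Modal logic over finite structures. \emph{Journal of
Logic, Language and Information} 6:427--439, 1997.

\bibitem{dS85} R.~de Simone. Higher-level synchronising devices in
\textsc{Meije}-SCCS. \emph{Theoretical Computer Science} 37:245--267, 1985.

\bibitem{ST99} A.P.~Stolboushkin and M.A.~Taitslin. Finite queries do not have
effective syntax. \emph{Information and Computation} 153(1):99--116, 1999.

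\end{thebibliography}

\end{document}
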